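\documentclass[12pt,reqno]{amsart}
\usepackage{amsthm,amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\ipc}{\mathsf{IPC}}
\newcommand{\iqc}{\mathsf{IQC}}
\newcommand{\mipc}{\mathsf{MIPC}}
\newcommand{\sfour}{\mathsf{S4}}
\newcommand{\Grz}{\mathsf{Grz}}
\newcommand{\ms}{\mathsf{MS4}}
\newcommand{\mgrz}{\mathsf{MGrz}}
\newcommand{\qs}{\mathsf{QS4}}
\newcommand{\QGrz}{\mathsf{QGrz}}
\newcommand{\QLKur}{\mathsf{QLKur}}
\newcommand{\QLim}{\mathsf{QLim}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\F}{\mathfrak{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Lae}{\mathcal{L}_{\forall\exists}}
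\newcommand{\bbox}{\blacksquare}
\newcommand{\bdia}{\blacklozenge}
\newcommand{\up}{{\uparrow}}
\newcommand{\Suc}{\mathrm{Suc}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Gap}{\mathrm{Gap}}
\newcommand{\Ar}{\mathrm{Ar}}

\begin{document}

\title[Maximal modal companions]{Maximal modal companions in the monadic and predicate settings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bezhanishvili and Carai showed that the monadic intuitionistic calculus has no greatest modal companion. We prove that it has continuum many maximal ones, already above the monadic Grzegorczyk logic. We then settle the full predicate case. The intuitionistic predicate calculus also has continuum many maximal modal companions, and the propositional fragment of each of its modal companions is $\mathsf{S4}$. In particular, the predicate Grzegorczyk logic is not one of its modal companions.
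\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By a theorem of McKinsey and Tarski \cite{MT48}, an intuitionistic propositional formula is provable in $\ipc$ exactly when its G\"odel translation is provable in $\sfour$. The normal extensions of $\sfour$ that share this property are the modal companions of $\ipc$. Esakia \cite{Esa79} determined them all: they are the logics between $\sfour$ and the Grzegorczyk logic $\Grz$.

Much less is known in the presence of quantifiers. Rasiowa and Sikorski \cite{RS53} showed that $\qs$ is a modal companion of the intuitionistic predicate calculus $\iqc$. Pankratyev claimed in 1989 that so is the predicate Grzegorczyk logic $\QGrz$, and Naumov claimed in 1991 that it is not the greatest one. Both arguments depend on a translation that was later found to be unfaithful (see \cite[Sec.~1]{BC24b} for references).

More has been established for the monadic, that is, one-variable, fragments $\mipc$, $\ms$, and $\mgrz$ of these three logics. Both $\ms$ and $\mgrz$ are modal companions of $\mipc$ \cite{FS77,Esa88}. Bezhanishvili and Carai proved that the Blok--Esakia theorem fails in this setting \cite{BC24a} and that $\mipc$ has no greatest modal companion \cite[Thm.~5.10]{BC24b}. They later showed that a greatest companion does exist once the monadic Casari axiom is added to $\mipc$ \cite{BC25}.

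It follows from \cite{BC24b} that $\mipc$ has at least two maximal modal companions. That paper asks how many there are and whether $\mgrz$ is among them \cite[Rem.~5.11]{BC24b}. It also leaves the predicate case open. In particular, it asks whether $\QGrz$ and the local Kuroda logic
\[
\QLKur=\qs+\Box\forall x\Diamond\Box P(x)\to\Diamond\forall xP(x)
\]
are modal companions of $\iqc$ \cite[Rem.~6.6]{BC24b}. We answer all of these questions.
\begin{enumerate}
\item $\mipc$ has exactly $2^{\aleph_0}$ maximal modal companions, and $2^{\aleph_0}$ of them contain $\mgrz$. Thus, $\mgrz$ is not maximal (Theorem~\ref{thm:monadic}).
\item $\QGrz$ is not a modal companion of $\iqc$, so Pankratyev's claim is false (Theorem~\ref{thm:QGrz}). In fact, no modal companion of $\iqc$ proves a propositional formula outside $\sfour$ (Theorem~\ref{thm:propositional}).
\item $\QLKur$ is a modal companion of $\iqc$ (Corollary~\ref{cor:QLKur}).
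\item $\iqc$ has exactly $2^{\aleph_0}$ maximal modal companions, and hence no greatest one (Theorem~\ref{thm:predicate}).
\end{enumerate}

We briefly describe the methods and their origins. Morphisms of $\mipc$-frames need only map an equivalence class onto a cofinal part of another \cite{BC24a,BC25}. For (1) we exploit this by adding to a finite frame copies of all cofinal parts of its final classes. Translations of intuitionistic formulas are unaffected, while other modal formulas detect how the copies are ordered, and continuum many orderings are available. The construction is inspired by the duplication of maximal points in \cite[Lem.~5.1]{BC24b}.

For (2) we observe that, with two variables, an intuitionistic sentence can force a modal sentence to change its truth value forever. Such a sentence is a switch in the sense of Hamkins and L\"owe \cite{HL08}. As in their work, we combine this with the frame formula method of Jankov and Fine (see \cite[Sec.~9.4]{CZ97}).

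Because of (2), the monadic companions in (1) do not lift to companions of $\iqc$, and (4) needs a different idea. We show that $\iqc$ is complete for a class of Kripke frames in which the standard natural numbers are modally definable. Definability of this kind is a familiar route to non-axiomatizability (see, e.g., \cite{Gar84}). We play it against the fact that the property of axiomatizing a modal companion is arithmetical, using a flexible formula in the style of Mostowski \cite{Mos61} and Kripke \cite{Kri62}.

\section{Preliminaries}

We use the notation of \cite{BC24b}. The language $\Lae$ extends that of $\ipc$ by modalities $\forall$ and $\exists$, and $\mipc$ is the logic in this language that axiomatizes the one-variable fragment of $\iqc$ \cite{Bul66}. The logic $\ms$ is the least classical normal bimodal logic in which $\Box$ is an $\sfour$-modality, $\forall$ is an $\mathsf{S5}$-modality, and $\Box\forall p\to\forall\Box p$ is provable. We set
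\[
\mgrz=\ms+\Box(\Box(p\to\Box p)\to p)\to p.
\]
Extensions of $\ms$ are closed under modus ponens, substitution, and both necessitation rules. The duals of $\Box$ and $\forall$ are $\Diamond$ and $\exists$. The modality $\bbox=\Box\forall$ is an $\sfour$-modality with dual $\bdia=\Diamond\exists$, and $\ms\vdash\bbox\Box p\leftrightarrow\bbox p$. We will use that the McKinsey formula $\Box\Diamond p\to\Diamond\Box p$ is a theorem of $\Grz$. Adding it to $\sfour$ gives $\mathsf{S4.1}$.

The G\"odel translation commutes with $\bot$, $\wedge$, $\vee$, and $\exists$, and satisfies
\[
p^t=\Box p,\qquad(\varphi\to\psi)^t=\Box(\varphi^t\to\psi^t),\qquad(\forall\varphi)^t=\Box\forall\varphi^t.
\]

\begin{definition}
A \emph{finite $\mgrz$-frame} is a triple $\F=(X,R,E)$, where $R$ is a partial order and $E$ an equivalence relation on a finite nonempty set $X$, such that $xEy$ and $yRz$ imply that $xRu$ and $uEz$ for some $u$.
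\end{definition}

Here $R$ interprets $\Box$ and $E$ interprets $\forall$. These frames validate $\mgrz$, and the truth set of each $\varphi^t$ is an $R$-upset. We write $\max X$ for the set of $R$-maximal points.

\begin{theorem}\label{thm:known}
For a formula $\varphi$ of $\Lae$, the following are equivalent:
\begin{enumerate}
\item $\mipc\vdash\varphi$;
\item $\ms\vdash\varphi^t$;
\item $\mgrz\vdash\varphi^t$;
\item $\varphi^t$ is valid in every finite $\mgrz$-frame.
\end{enumerate}
\end{theorem}

The first three conditions are equivalent by \cite{FS77,Esa88}. The last expresses the finite model property of $\mipc$ \cite{Ono77,FS78}, since finite $\mipc$-frames correspond to finite $\mgrz$-frames (see \cite[Rem.~2.23]{BC24b}).

\begin{convention}
By a \emph{class} of a finite $\mgrz$-frame we mean an $E$-equivalence class. We write $C\le C'$ if some point of $C$ is $R$-below a point of $C'$. By the frame condition, every point of $C$ then has this property.

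The relation $\le$ is a partial order. For antisymmetry, suppose that $C\le C'\le C$ and that $x$ is $R$-maximal in $C$. There are $y\in C'$ and $z\in C$ with $xRyRz$, and so $x=y=z$.

We call the $\le$-maximal classes \emph{final}. They are $R$-upsets, and the class of each point of $\max X$ is final. Observe that $\bbox\varphi$ holds on $C$ iff $\varphi$ holds on every class $C'\ge C$.
\end{convention}

For predicate logics we follow \cite{GSS09}. The language has countably many predicate letters of each arity, and no equality, constants, or function symbols. An \emph{extension of $\qs$} is a set of modal formulas that contains $\qs$ and is closed under modus ponens, generalization, necessitation, and substitution of formulas for predicate letters. For a normal extension $\Lambda$ of $\sfour$, the least extension of $\qs$ containing $\Lambda$ is denoted by $\mathsf{Q}\Lambda$. The translation is defined as above, with $P(\bar x)^t=\Box P(\bar x)$, $(\forall x\varphi)^t=\Box\forall x\varphi^t$, and $(\exists x\varphi)^t=\exists x\varphi^t$.

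A \emph{predicate frame} is a triple $(W,R,D)$, where $R$ is a quasi-order on $W$ and $(D_w)_{w\in W}$ is a family of nonempty sets such that $wRv$ implies $D_w\subseteq D_v$. We need the following standard facts (see \cite{GSS09}).
\begin{itemize}
\item The modal formulas valid in a class of predicate frames form an extension of $\qs$. Those valid in all predicate frames form $\qs$.
\item In a modal model, write $w\Vdash\varphi$ for $w\vDash\varphi^t$. Then $\Vdash$ is the forcing relation of an intuitionistic Kripke model on the same frame, and every intuitionistic Kripke model arises in this way.
\end{itemize}

\begin{definition}
An extension $\M$ of $\ms$ is a \emph{modal companion} of $\mipc$ if $\mipc\vdash\varphi$ is equivalent to $\M\vdash\varphi^t$ for all $\varphi$. Modal companions of $\iqc$ are the extensions of $\qs$ with the analogous property. Two modal companions are \emph{incompatible} if no modal companion contains both.
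\end{definition}

Since $\ms$ and $\qs$ are modal companions, an extension of either is a modal companion iff it proves the translation of no non-theorem. The next lemma applies to both $\mipc$ and $\iqc$.

\begin{lemma}\label{lem:zorn}
The union of a nonempty chain of modal companions is a modal companion. A logic that is contained in $2^{\aleph_0}$ pairwise incompatible modal companions is contained in exactly $2^{\aleph_0}$ maximal ones.
\end{lemma}

\begin{proof}
The first statement holds because derivations are finite. By Zorn's lemma, each modal companion lies in a maximal one, and incompatible companions lie in distinct maximal ones. Since the language is countable, there are at most $2^{\aleph_0}$ logics.
\end{proof}

\section{Maximal modal companions of \texorpdfstring{$\mipc$}{MIPC}}

Throughout this section, $S$ is a set of positive integers and $\F=(X,R,E)$ is a finite $\mgrz$-frame. We first enlarge $\F$ in a way that depends on $S$, and then find formulas that recover $S$ from the enlarged frames.

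\begin{definition}
A \emph{sample} of a final class $C$ is a set $A$ with $C\cap\max X\subseteq A\subseteq C$. Its \emph{size} is $\|A\|=|A\setminus\max X|$.

Let $I$ be the disjoint union of the set of classes and the set of samples. We call the former members of $I$ \emph{old} and the latter \emph{new}, so a final class has both an old and a new copy in $I$. For $D\in I$, let $\widehat D$ be the class containing $D$. Define $D\sqsubseteq D'$ to hold in the following cases:
\begin{enumerate}
\item $D'$ is old and $\widehat D\le D'$;
\item $D$ is old, $D'$ is new, and $D<\widehat{D'}$;
\item both are new, and either $D=D'$, or else $\widehat D=\widehat{D'}$, $\|D'\|<\|D\|$, and $\|D'\|+1\in S$.
\end{enumerate}
Let $\F_S=(Y,R',E')$, where $Y=\{(x,D):D\in I,\ x\in D\}$ and
\begin{align*}
(x,D)\,R'\,(y,D')&\iff xRy\text{ and }D\sqsubseteq D',\\
(x,D)\,E'\,(y,D')&\iff D=D'.
\end{align*}
\end{definition}

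The relation in (3) is a partial order, and $\sqsubseteq$ is obtained from $\le$ by inserting the resulting poset of samples of each final class immediately below that class. Therefore, $\sqsubseteq$ is a partial order, and $D\sqsubseteq D'$ implies $\widehat D\le\widehat{D'}$. We identify the $E'$-classes with the members of $I$. The notation $E[y]$ always refers to an old member.

\begin{lemma}\label{lem:FS}
\hfill
\begin{enumerate}
\item $\F_S$ is a finite $\mgrz$-frame whose classes are ordered by $\sqsubseteq$. Its final classes are the old final classes.
\item The maximal points of $\F_S$ above $(x,D)$ are the points $(y,E[y])$ with $y\in R[x]\cap\max X$.
\item For each formula $\varphi$ of $\Lae$, if $\F\nvDash\varphi^t$, then $\F_S\nvDash\varphi^t$.
\end{enumerate}
\end{lemma}

\begin{proof}
We begin with two observations.
\begin{itemize}
\item[(a)] Every point of $\widehat D$ is $R$-below a point of $D$. This is trivial if $D$ is old. If $D$ is new, it holds because $\widehat D$ is an $R$-upset and $D$ contains its maximal points.
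\item[(b)] If $(x,D)\in Y$ and $xRy$, then $\widehat D\le E[y]$, and hence $(x,D)\,R'\,(y,E[y])$.
\end{itemize}

(1). Clearly $R'$ is a partial order. Let $D\sqsubseteq D'$ and $x\in D$. Then $x$ is below a point of $\widehat{D'}$, and so below a point of $D'$ by (a). This gives both the frame condition and the description of the order on classes. The maximal members of $(I,\sqsubseteq)$ are the old final classes by the definition of $\sqsubseteq$.

(2). If $(y,D')$ is maximal, then (b) shows that $D'=E[y]$ and $y\in\max X$. Conversely, if $y\in\max X$, then $E[y]$ is final, so $(y,E[y])$ is maximal. By (b), it lies above $(x,D)$ iff $xRy$.

(3). Define $f\colon Y\to X$ by $f(x,D)=x$, and pull back a valuation on $\F$ along $f$. Since $f$ is onto, it suffices to show by induction on $\varphi$ that $(x,D)\vDash\varphi^t$ iff $x\vDash\varphi^t$.

By (b), $f$ is a p-morphism from $(Y,R')$ to $(X,R)$. This handles letters and the propositional connectives. For $\exists\psi$, the truth set of $\psi^t$ in $\F$ is an $R$-upset, so by (a) it meets $D$ iff it meets $\widehat D$. For $\forall\psi$, observe that $f$ maps the union of the classes $D'\sqsupseteq D$ onto the union of the classes $C\ge\widehat D$.
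\end{proof}

\begin{definition}
For $i\ge1$, consider the formulas of $\Lae$
\[
\mu_i=\neg p_i\vee\neg\neg p_i,\qquad
\theta_i=\Big(\bigwedge_{j<i}\mu_j\Big)\to\mu_i,\qquad
\nu=\neg\forall q\vee\neg\neg\forall q.
\]
For $i\ge1$ and $k\ge0$, consider the modal formulas
\[
\gamma_i=\bigwedge_{j<i}\mu_j^t\wedge\neg\mu_i^t,\qquad
\varepsilon_k=\bigwedge_{i=1}^{k}\exists\gamma_i\wedge\neg\exists\gamma_{k+1},\qquad
\eta_k=\bbox\bdia\bigwedge_{i=1}^{k+1}\exists\gamma_i.
\]
Finally, for $k\ge1$ let
\begin{align*}
\alpha_k&=(\eta_k\wedge\varepsilon_k)\to\bdia\varepsilon_{k-1},\\
\beta_k&=(\eta_k\wedge\neg\nu^t)\to\bdia(\varepsilon_k\wedge\neg\bdia\varepsilon_{k-1}).
\end{align*}
\end{definition}

\begin{remark}\label{rem:meaning}
Over $\ms$, the formula $\mu_i^t$ is equivalent to $\Box\neg\Box p_i\vee\Box\Diamond\Box p_i$. So it holds at a point of a finite $\mgrz$-frame iff $p_i$ has the same truth value at all maximal points above that point.

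Similarly, $\nu^t$ is equivalent to $\Box\neg\bbox q\vee\Box\Diamond\bbox q$. It holds on each class that lies below only one final class $C$: the second disjunct holds if $q$ is true throughout $C$, and the first holds otherwise.
\end{remark}

\begin{lemma}\label{lem:valid}
Let $k\ge1$. If $k\in S$, then $\F_S\vDash\alpha_k$. If $k\notin S$, then $\F_S\vDash\beta_k$.
\end{lemma}

\begin{proof}
Fix an arbitrary valuation on $\F_S$. By Lemma~\ref{lem:FS}(2) and Remark~\ref{rem:meaning}, the truth value of $\gamma_i$ at $(x,D)$ depends only on $x$, and $\gamma_i$ is false there if $x\in\max X$. As the $\gamma_i$ are mutually exclusive, there are pairwise disjoint sets $\Gamma_i\subseteq X\setminus\max X$ such that $(x,D)\vDash\gamma_i$ iff $x\in\Gamma_i$. Thus, $\exists\gamma_i$ holds on $D$ iff $D$ meets $\Gamma_i$, and a new $D$ meets at most $\|D\|$ of these sets.

Suppose that $\eta_k$ holds on $D$, and choose a final class $C\sqsupseteq D$. Then there are points $x_i\in C\cap\Gamma_i$ for $1\le i\le k+1$. For $0\le j\le k$, the sample
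\[
A_j=(C\cap\max X)\cup\{x_1,\dots,x_j\}
\]
has size $j$, and $\varepsilon_j$ holds on it.

First let $k\in S$, and suppose that $\varepsilon_k$ holds on $D$. If $D$ is old, then $D<C$ because $C$ meets $\Gamma_{k+1}$ and $D$ does not. So $D\sqsubseteq A_{k-1}$. If $D$ is new, then $\widehat D=C$ and $\|D\|\ge k$. Since $\|A_{k-1}\|+1=k\in S$, we again have $D\sqsubseteq A_{k-1}$. In both cases $\bdia\varepsilon_{k-1}$ holds on $D$. Thus, $\F_S\vDash\alpha_k$.

Next let $k\notin S$, and suppose that $\nu^t$ fails at a point of $D$. By Remark~\ref{rem:meaning}, $D$ lies below two final classes. Therefore, $D$ is old and $D<C$, so $D\sqsubseteq A_k$. It remains to see that $\varepsilon_{k-1}$ fails on every $B\sqsupseteq A_k$. If $B$ is $A_k$ or $C$, this is because $B$ meets $\Gamma_k$. Otherwise, $B$ is new, $\|B\|<k$, and $\|B\|+1\in S$. As $k\notin S$, we get $\|B\|<k-1$, so $B$ misses one of $\Gamma_1,\dots,\Gamma_{k-1}$. Thus, $\F_S\vDash\beta_k$.
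\end{proof}

\begin{lemma}\label{lem:clash}
For each $k\ge1$, no modal companion of $\mipc$ contains $\mgrz+\alpha_k+\beta_k$.
\end{lemma}

\begin{proof}
Let $\varphi_k=\big(\bigwedge_{i=1}^{k+1}\neg\forall\theta_i\big)\to\nu$. Over $\ms$, the formula $\theta_i^t$ is equivalent to $\Box\neg\gamma_i$. So $(\forall\theta_i)^t$ is equivalent to $\bbox\neg\gamma_i$, and $(\neg\forall\theta_i)^t$ to $\Box\Diamond\exists\gamma_i$. Therefore, $\varphi_k^t$ is equivalent to the necessitation of
\begin{equation}\label{eq:phi}
\Big(\bigwedge_{i=1}^{k+1}\Box\Diamond\exists\gamma_i\Big)\to\nu^t.
\end{equation}

We first show that $\mipc\nvdash\varphi_k$. Take two classes $C_0$ and $C_1$, each consisting of $k+1$ disjoint three-element forks, where the $i$th fork has a bottom point $x_i$ and two maximal points $y_i,z_i$. Add a least point $r$ that forms a class by itself. This is a finite $\mgrz$-frame. Let $p_i$ be true exactly at the two copies of $y_i$, and let $q$ be true exactly on $C_1$. Then $\gamma_i$ holds at both copies of $x_i$, and $\nu^t$ fails at $r$. So \eqref{eq:phi} fails at $r$, and Theorem~\ref{thm:known} applies.

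We next derive \eqref{eq:phi} in $\mgrz+\alpha_k+\beta_k$. Let $\sigma=\bigwedge_{i=1}^{k+1}\exists\gamma_i$. By the McKinsey formula, the antecedent of \eqref{eq:phi} implies $\bigwedge_{i}\Box\Diamond\Box\exists\gamma_i$, which implies $\Box\Diamond\sigma$ in $\sfour$. The formulas $\psi$ with $\ms\vdash\psi\leftrightarrow\forall\psi$ are closed under the Boolean connectives and, by the axiom $\Box\forall p\to\forall\Box p$, under $\Box$. Hence they include $\sigma$ and $\Diamond\sigma$. It follows that $\Box\Diamond\sigma$ is equivalent to $\Box\forall\Diamond\exists\sigma$, which is $\eta_k$.

Since $\eta_k\to\bbox\eta_k$ is provable, the $\bbox$-necessitation of $\alpha_k$ yields
\[
\eta_k\to\bbox(\varepsilon_k\to\bdia\varepsilon_{k-1}).
\]
The consequent here is the negation of the consequent of $\beta_k$. Thus, $\eta_k\to\nu^t$ is provable, and hence so is \eqref{eq:phi}.
\end{proof}

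\begin{theorem}\label{thm:monadic}
$\mgrz$ is contained in exactly $2^{\aleph_0}$ maximal modal companions of $\mipc$. Consequently, $\mipc$ has exactly $2^{\aleph_0}$ maximal modal companions, and $\mgrz$ is not one of them.
\end{theorem}

\begin{proof}
For each set $S$ of positive integers, let
\[
\M_S=\mgrz+\{\alpha_k:k\in S\}+\{\beta_k:k\ge1,\ k\notin S\}.
\]
Suppose that $\mipc\nvdash\varphi$. By Theorem~\ref{thm:known}, some finite $\mgrz$-frame $\F$ refutes $\varphi^t$. By Lemmas~\ref{lem:FS} and~\ref{lem:valid}, $\F_S$ validates $\M_S$ and refutes $\varphi^t$. So $\M_S$ is a modal companion of $\mipc$. These companions are pairwise incompatible by Lemma~\ref{lem:clash}, and the result follows from Lemma~\ref{lem:zorn}.
\end{proof}

\section{\texorpdfstring{$\QGrz$}{QGrz} is not a modal companion of \texorpdfstring{$\iqc$}{IQC}}

By Theorem~\ref{thm:known}, the Grzegorczyk axiom proves no new translations in the one-variable fragment. We now show that a second variable changes this.

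\begin{theorem}\label{thm:QGrz}
The sentence
\[
\kappa=\forall x\forall y\,(A(x)\vee B(y))\to\neg\neg(\forall xA(x)\vee\forall yB(y))
\]
is not provable in $\iqc$, but $\mathsf{QS4.1}\vdash\kappa^t$. Thus, neither $\mathsf{QS4.1}$ nor $\QGrz$ is a modal companion of $\iqc$.
\end{theorem}

\begin{proof}
Consider the frame $(\N,\le)$ with $D_n=\{0,\dots,n\}$. Let $n\Vdash A(i)$ unless $i=n$ and $n$ is even, and let $n\Vdash B(i)$ unless $i=n$ and $n$ is odd. This valuation is persistent. At each world one of $A,B$ holds of all elements, so the antecedent of $\kappa$ is forced everywhere. No world forces $\forall xA(x)$ or $\forall yB(y)$, so the consequent is forced nowhere.

Now let $a=\forall x\Box A(x)$ and $b=\forall y\Box B(y)$. The translation of the antecedent of $\kappa$ implies $\Box\forall x\forall y(\Box A(x)\vee\Box B(y))$, which by classical logic is equivalent to $\Box(a\vee b)$. The translation of the consequent is equivalent to $\Box\Diamond(\Box a\vee\Box b)$. The McKinsey formula for $a$ is equivalent to $\Diamond(\Box a\vee\Box\neg a)$, so $\mathsf{QS4.1}$ proves $\Box\Diamond(\Box a\vee\Box\neg a)$. Together with $\Box(a\vee b)$, this implies $\Box\Diamond(\Box a\vee\Box b)$ in $\sfour$. By necessitation, $\mathsf{QS4.1}\vdash\kappa^t$.
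\end{proof}

The same idea excludes every proper extension of $\sfour$.

\begin{theorem}\label{thm:propositional}
If $\M$ is a modal companion of $\iqc$, then the propositional formulas in $\M$ are exactly the theorems of $\sfour$. In particular, for a normal extension $\Lambda$ of $\sfour$, the logic $\mathsf{Q}\Lambda$ is a modal companion of $\iqc$ iff $\Lambda=\sfour$.
\end{theorem}

\begin{proof}
Let $\psi$ be a propositional formula with $\sfour\nvdash\psi$. By the finite model property of $\sfour$, there are a finite quasi-order $(F,\le)$ with a root $r$ and a valuation $V$ on it such that $r\nvDash\psi$. We write $\up u=\{v\in F:u\le v\}$.

Take a unary letter $P_u$ for each $u\in F$, and put $a_u=\forall xP_u(x)$. Let $T_F$ be the conjunction of the following intuitionistic sentences, where empty conjunctions are $\top$ and empty disjunctions are $\bot$:
\begin{itemize}
\item[(i)] $\forall x\forall y\,(P_u(x)\vee P_v(y))$, for $u\ne v$;
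\item[(ii)] $\forall x\,(P_u(x)\vee a_v)$, for $u\nleq v$;
\item[(iii)] $\bigwedge_{v\notin U}a_v\to\bigvee_{v\in U}a_v$, for each $U\subseteq F$ that is not of the form $\up u$.
\end{itemize}

\begin{claim}\label{claim:one}
$\iqc\nvdash T_F\to a_r$.
\end{claim}

\begin{proof}[Proof of the claim]
Take as worlds the sequences $s=(u_0,\dots,u_n)$ with $r=u_0\le\dots\le u_n$, ordered by extension, and put $D_s=\{0,\dots,n\}$. Let $s\Vdash P_u(i)$ unless $i=n$ and $u=u_n$. This valuation is persistent, and $\{v:s\nVdash a_v\}=\up u_n$.

At $s$, only the letter $P_{u_n}$ fails of some element. This gives (i) and (ii). If $s$ forces the antecedent of (iii), then $\up u_n\subseteq U$. The inclusion is proper, so $s$ forces the consequent. Thus, the world $(r)$ forces $T_F$, but it does not force $a_r$.
\end{proof}

\begin{claim}\label{claim:two}
$\qs\vdash(T_F^t\wedge\Box\psi')\to a_r^t$ for some substitution instance $\psi'$ of $\psi$.
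\end{claim}

\begin{proof}[Proof of the claim]
Let $e_u=\exists x\neg\Box P_u(x)$, so that $a_u^t$ is equivalent to $\neg\Diamond e_u$. Choose a set $F_0\subseteq F$ containing exactly one point of each cluster. Put $\lambda_u=e_u$ for $u\notin F_0$, and
\[
\lambda_u=e_u\vee\Big(\bigwedge_{v\in F}\neg e_v\wedge\bigwedge_{v\in\up u}\Diamond e_v\wedge\bigwedge_{v\notin\up u}\neg\Diamond e_v\Big)
\]
for $u\in F_0$. Let $\psi'$ be obtained from $\psi$ by replacing each letter $p$ with $\bigvee_{u\in V(p)}\lambda_u$.

Consider a modal model and a world $w$ with $w\Vdash T_F$ and $w\nVdash a_r$. For $s\in R[w]$, let
\[
U(s)=\{v:s\vDash\Diamond e_v\}=\{v:s\nVdash a_v\}.
\]
By (iii), $U(s)$ is of the form $\up v$. By (i), at most one $e_u$ holds at $s$. If $e_u$ does hold, then $u\in U(s)$, so $\up u\subseteq U(s)$, and (ii) gives the reverse inclusion. Consequently, there is exactly one $g(s)\in F$ with $s\vDash\lambda_{g(s)}$, and $U(s)=\up g(s)$.

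The map $g\colon R[w]\to F$ is a p-morphism. Indeed, if $sRs'$, then $U(s')\subseteq U(s)$, so $g(s)\le g(s')$. If $g(s)\le v$, then $v\in U(s)$, so $e_v$ holds at some $s'\in R[s]$, and $g(s')=v$. Therefore, $s\vDash\psi'$ iff $g(s)\vDash\psi$. Since $w\nVdash a_r$, there is $s\in R[w]$ with $g(s)=r$. Thus, $w\nvDash\Box\psi'$, and the claim follows from the Kripke completeness of $\qs$.
\end{proof}

If $\psi\in\M$, then $\Box\psi'\in\M$, and so $\M\vdash(T_F\to a_r)^t$ by Claim~\ref{claim:two}. This contradicts Claim~\ref{claim:one}.
\end{proof}

\begin{remark}
The sentences $\kappa$ and $T_F\to a_r$ use only unary letters and two variables. By Theorem~\ref{thm:known}, one variable would not suffice. Theorem~\ref{thm:QGrz} also shows that $\iqc$ is incomplete for any class of Kripke bundles validating $\QGrz$. This rules out the approach through noetherian bundles discussed in \cite[Rem.~6.6]{BC24b}.
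\end{remark}

\section{The logic of limit frames}

Although no propositional axiom can be added to $\qs$ without losing faithfulness, many axioms involving quantifiers can. In this section we introduce a modal companion of $\iqc$ that is strong enough to interpret true arithmetic.

\begin{definition}
A predicate frame $(W,R,D)$ is a \emph{limit frame} if every $D_w$ is countable and every chain $w_0Rw_1R\cdots$ has an upper bound $v$ with $D_v=\bigcup_nD_{w_n}$. We call such a $v$ a \emph{limit} of the chain. Let $\QLim$ be the set of modal formulas valid in all limit frames.
\end{definition}

\begin{proposition}\label{prop:QLim}
$\QLim$ is a modal companion of $\iqc$.
\end{proposition}

\begin{proof}
Since $\QLim$ is an extension of $\qs$, it is enough to refute each non-theorem of $\iqc$ in an intuitionistic model on a limit frame. The usual canonical model does this, as we now check.

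Fix an uncountable set $\Omega$ of constants. Call $(C,\Gamma)$ a \emph{saturated pair} if $C\subseteq\Omega$ is countably infinite and $\Gamma$ is a set of sentences with constants from $C$ such that
\begin{itemize}
\item $\Gamma$ is consistent and deductively closed in $\iqc$ among such sentences;
\item if $\varphi\vee\psi\in\Gamma$, then $\varphi\in\Gamma$ or $\psi\in\Gamma$;
\item if $\exists x\varphi(x)\in\Gamma$, then $\varphi(c)\in\Gamma$ for some $c\in C$.
\end{itemize}
Order the saturated pairs by componentwise inclusion. Let $C$ be the domain of $(C,\Gamma)$, and let an atomic sentence be forced at $(C,\Gamma)$ iff it belongs to $\Gamma$.

The saturation lemma \cite[Sec.~2.6]{TvD88} states the following. If $\Gamma\nvdash\varphi$, all constants involved lie in $C$, and $C'\supseteq C$ is countable with $C'\setminus C$ infinite, then there is a saturated pair $(C',\Gamma')$ with $\Gamma\subseteq\Gamma'$ and $\varphi\notin\Gamma'$. As $\Omega$ is uncountable, a suitable $C'$ exists for every countable $C$. The standard induction then shows that $(C,\Gamma)\Vdash\varphi$ iff $\varphi\in\Gamma$, and so every non-theorem is refuted.

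Finally, each condition in the definition of a saturated pair is preserved by componentwise unions of countable chains. Thus, the underlying frame is a limit frame.
\end{proof}

\begin{remark}\label{rem:book}
When building a chain $w_0Rw_1R\cdots$ in a limit frame, we may select $d_n\in D_{w_n}$ before choosing $w_{n+1}$ in such a way that $\{d_n:n\in\N\}=\bigcup_nD_{w_n}$. To do so, fix a surjection $n\mapsto(i_n,j_n)$ from $\N$ onto $\N^2$ with $i_n\le n$. Enumerate each $D_{w_i}$, possibly with repetitions, as soon as $w_i$ is chosen, and let $d_n$ be the $j_n$th element of $D_{w_{i_n}}$.
\end{remark}

\begin{corollary}\label{cor:QLKur}
$\QLKur\subseteq\QLim$. Thus, $\QLKur$ is a modal companion of $\iqc$.
\end{corollary}

\begin{proof}
Suppose that $w_0\vDash\Box\forall x\Diamond\Box P(x)$ in a model on a limit frame. With $d_n$ as in Remark~\ref{rem:book}, choose $w_{n+1}\in R[w_n]$ satisfying $\Box P(d_n)$. Any limit of this chain satisfies $\forall xP(x)$, so $w_0\vDash\Diamond\forall xP(x)$.
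\end{proof}

We turn to arithmetic. Take a unary letter $Z$, binary letters $\Suc$, $<$, and $\approx$, and ternary letters $\mathrm{Add}$ and $\mathrm{Mul}$. Let $\Ar$ be the conjunction of the universal closures of the following formulas:
\begin{itemize}
\item the axioms saying that $\approx$ is an equivalence relation and a congruence for the other five letters;
\item $x<x\to\bot$, \ $(x<y\wedge y<z)\to x<z$, \ and \ $x<y\vee x\approx y\vee y<x$;
\item $\exists xZ(x)$ \ and \ $(Z(x)\wedge y<x)\to\bot$;
\item $\exists y\,\Suc(x,y)$, \ $\Suc(x,y)\to x<y$, \ and \ $(\Suc(x,y)\wedge x<z\wedge z<y)\to\bot$;
\item the axioms saying that, modulo $\approx$, $\mathrm{Add}$ and $\mathrm{Mul}$ are the graphs of total operations obeying the recursion equations for addition and multiplication.
\end{itemize}
We write each of these as an implication between formulas built from atoms, $\top$, and $\bot$ using $\wedge$, $\vee$, and $\exists$. For formulas so built, forcing at a world $w$ is classical truth in the structure $\mathfrak A_w$ on $D_w$ given by the atoms forced at $w$. Therefore, $w\Vdash\Ar$ iff $\mathfrak A_v$ is a classical model of $\Ar$ for every $v\in R[w]$.

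Suppose that $w\Vdash\Ar$. We call $a\in D_w$ an \emph{$n$th numeral} at $w$ if there are $a_0,\dots,a_n=a$ in $D_w$ such that $w$ forces $Z(a_0)$ and each $\Suc(a_i,a_{i+1})$. We call $a$ \emph{standard} if it is an $n$th numeral for some $n$. Modulo $\approx$, the standard elements form an initial segment of $\mathfrak A_w$ isomorphic to the standard model $\N$.

If $wRv$ and $a\in D_w$, then $a$ is standard at $w$ iff it is standard at $v$. Indeed, numerals persist. If $a$ is nonstandard at $w$, then for each $n$ it exceeds an $n$th numeral, and this persists as well.

\begin{definition}
Let $P$ be a unary and $K$ a binary letter, and let $x\le y$ abbreviate $x<y\vee x\approx y$. The intuitionistic sentence $T$ is the conjunction of $\Ar$ and the universal closures of
\begin{gather}
(x\le y\wedge P(x))\to P(y),\label{eq:mono}\\
\Big(x\le x'<y'\le y\ \wedge\ \big((\neg P(x')\wedge P(y'))\to K(x',y')\big)\Big)\to K(x,y).\label{eq:move}
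\end{gather}
We also define the modal formulas
\begin{align*}
H&=T^t\wedge\neg\exists x\exists y\Box K(x,y),\\
\Gap(z)&=\Box P(z)\wedge\forall x\big(\Box Z(x)\to\neg\Box P(x)\big)\\
&\qquad\wedge\forall x\forall y\big((\Box\Suc(x,y)\wedge\Box P(y))\to\Box P(x)\big),\\
\St(z)&=\neg\Diamond\Gap(z).
\end{align*}
\end{definition}

Intuitively, $P$ is a growing final segment of the order. As long as $K(x,y)$ fails, its boundary can still be placed anywhere between $x$ and $y$.

\begin{lemma}\label{lem:H}
No modal companion of $\iqc$ proves $\neg H$.
\end{lemma}

\begin{proof}
The translation of $T\to\exists x\exists yK(x,y)$ is equivalent to $\Box\neg H$, so it suffices to refute this sentence intuitionistically.

Take as worlds the pairs $(l,r)$ with $l\in\N$, $r\in\N\cup\{\infty\}$, and $l<r$. Put $(l,r)\,R\,(l',r')$ iff $l\le l'$ and $r'\le r$. Every world has domain $\N$, with the standard interpretation of the arithmetical letters. Set
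\[
(l,r)\Vdash P(a)\iff r\le a,\qquad(l,r)\Vdash K(a,b)\iff a<l\text{ or }r<b.
\]
This valuation is persistent, and $\Ar$ and \eqref{eq:mono} are forced everywhere.

For \eqref{eq:move}, suppose that $(l,r)\nVdash K(a,b)$ and $a\le a'<b'\le b$. Then $l\le a'<b'\le r$, so $(a',b')$ is a world above $(l,r)$. It forces $P(b')$ and does not force $K(a',b')$. It also forces $\neg P(a')$, since each world $(l'',r'')$ above it has $r''>l''\ge a'$. So $(l,r)$ does not force the antecedent of \eqref{eq:move}.

Thus, $(0,\infty)$ forces $T$, but it forces no $K(a,b)$.
\end{proof}

\begin{lemma}\label{lem:standard}
Suppose that $w\vDash H$ in a model on a limit frame, and let $c\in D_w$. Then $w\vDash\St(c)$ iff $c$ is standard.
\end{lemma}

\begin{proof}
Let $c$ be standard, as witnessed by $a_0,\dots,a_n=c$. If some $v\in R[w]$ satisfied $\Gap(c)$, then $v$ would satisfy $\Box P(a_n),\dots,\Box P(a_0)$ in turn. This contradicts $v\vDash\Box Z(a_0)$. So $w\vDash\St(c)$.

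Now let $c$ be nonstandard. We build a chain $w=w_0Rw_1R\cdots$ and elements $a_n,b_n\in D_{w_n}$ such that
\[
a_n\text{ is standard},\qquad b_n\text{ is nonstandard},\qquad w_n\nVdash K(a_n,b_n).
\]
Let $a_0$ be a $0$th numeral and $b_0=c$. The last condition holds for $n=0$ because $w\vDash H$.

At step $n$, take $d_n\in D_{w_n}$ as in Remark~\ref{rem:book}. If $d_n$ is standard, let $a_{n+1}$ be the larger of $a_n$ and $d_n$, and let $b_{n+1}=b_n$. Otherwise, let $a_{n+1}=a_n$, and let $b_{n+1}$ be the smaller of $b_n$ and $d_n$. In either case $w_n$ forces $a_n\le a_{n+1}<b_{n+1}\le b_n$. Since $w_n\Vdash T$ and $w_n\nVdash K(a_n,b_n)$, it follows from \eqref{eq:move} that there is $w_{n+1}\in R[w_n]$ with
\[
w_{n+1}\Vdash\neg P(a_{n+1})\wedge P(b_{n+1})\qquad\text{and}\qquad w_{n+1}\nVdash K(a_{n+1},b_{n+1}).
\]
This completes the construction.

Let $v$ be a limit of the chain. Every element of $D_v$ is some $d_n$. If $d_n$ is standard, then $v$ forces $d_n\le a_{n+1}$ and $\neg P(a_{n+1})$, so $v\nVdash P(d_n)$ by \eqref{eq:mono}. If $d_n$ is nonstandard, then $v$ forces $b_{n+1}\le d_n$ and $P(b_{n+1})$, so $v\Vdash P(d_n)$. Thus, $\Box P$ holds at $v$ of exactly the nonstandard elements. These include $c$, include no $0$th numeral, and are closed under predecessors. Therefore, $v\vDash\Gap(c)$, and hence $w\nvDash\St(c)$.
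\end{proof}

\begin{definition}
Let $\delta$ be a sentence of first-order arithmetic. Rewrite its atomic subformulas in the usual way in terms of $Z$, $\Suc$, $\mathrm{Add}$, $\mathrm{Mul}$, $<$, and equality. Then replace equality by $\approx$, prefix each atom with $\Box$, and relativize each quantifier to $\St$. Denote the result by $\delta^*$, and put $\chi_\delta=H\to\delta^*$.
\end{definition}

The map $\delta\mapsto\delta^*$ is computable and commutes with the Boolean connectives.

\begin{proposition}\label{prop:true}
If $\N\vDash\delta$, then $\QLim\vdash\chi_\delta$.
\end{proposition}

\begin{proof}
Suppose that $w\vDash H$ in a model on a limit frame. By Lemma~\ref{lem:standard}, $w\vDash\delta^*$ iff $\delta$ holds in the standard part of $\mathfrak A_w$ modulo $\approx$. This structure is isomorphic to $\N$.
\end{proof}

\section{Failure of Esakia's theorem for \texorpdfstring{$\iqc$}{IQC}}

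By Propositions~\ref{prop:QLim} and~\ref{prop:true}, $\chi_\delta$ can be added faithfully to $\qs$ whenever $\delta$ is true. Since the property of being faithfully addable is arithmetical, some false sentences must have it too. The next lemma makes this quantitative by the diagonal argument of \cite{Mos61,Kri62}.

For an arithmetical formula $\xi(x)$ and a finite binary string $s$, let $\xi_s$ be the conjunction, over $i<|s|$, of $\xi(\underline i)$ if $s_i=1$ and of $\neg\xi(\underline i)$ if $s_i=0$.

\begin{lemma}\label{lem:flexible}
Let $\mathsf{L}$ be a recursively enumerable extension of $\qs$ contained in $\QLim$. There is an arithmetical formula $\xi(x)$ such that $\mathsf{L}+\chi_{\xi_s}$ is a modal companion of $\iqc$ for every finite binary string $s$.
\end{lemma}

\begin{proof}
Call an arithmetical sentence $\delta$ \emph{bad} if $\mathsf{L}+\chi_\delta$ is not a modal companion of $\iqc$. If $\delta$ is true, then $\mathsf{L}+\chi_\delta\subseteq\QLim$ by Proposition~\ref{prop:true}. So no true sentence is bad, by Proposition~\ref{prop:QLim}.

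On the other hand, $\delta$ is bad iff there is $\varphi$ with $\iqc\nvdash\varphi$ and $\mathsf{L}+\chi_\delta\vdash\varphi^t$. This is a $\Sigma^0_2$ condition, so the set of bad sentences is definable in $\N$. Fix a computable enumeration of the finite binary strings. By the diagonal lemma, there is a formula $\xi(x)$ such that, for every $n$, we have $\N\vDash\xi(\underline n)$ iff
\begin{quote}
$\xi_s$ is bad for some string $s$, and the first such $s$ satisfies $n<|s|$ and $s_n=1$.
\end{quote}

Suppose that some $\xi_s$ is bad, and take the first such $s$. For each $i<|s|$ we then have $\N\vDash\xi(\underline i)$ iff $s_i=1$. So $\xi_s$ is both true and bad, a contradiction. Thus, no $\xi_s$ is bad.
\end{proof}

\begin{theorem}[Failure of Esakia's theorem for $\iqc$]\label{thm:predicate}
Each recursively enumerable extension $\mathsf{L}$ of $\qs$ contained in $\QLim$ lies in exactly $2^{\aleph_0}$ maximal modal companions of $\iqc$. This applies to $\qs$ and to $\QLKur$. In particular, $\iqc$ has exactly $2^{\aleph_0}$ maximal modal companions and no greatest one.
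\end{theorem}

\begin{proof}
Let $\xi$ be as in Lemma~\ref{lem:flexible}. For an infinite binary sequence $g$ with initial segments $g|n$, put
\[
\mathsf{L}_g=\bigcup_{n\ge1}\big(\mathsf{L}+\chi_{\xi_{g|n}}\big).
\]
Since $(-)^*$ commutes with the Boolean connectives, $\chi_{\xi_{g|(n+1)}}$ implies $\chi_{\xi_{g|n}}$ in propositional logic. So $\mathsf{L}_g$ is the union of a chain of modal companions, and hence is a modal companion by Lemma~\ref{lem:zorn}.

Suppose that $g$ and $h$ differ at $i$. A logic containing $\mathsf{L}_g$ and $\mathsf{L}_h$ proves both $H\to\xi(\underline i)^*$ and $H\to\neg\xi(\underline i)^*$, and therefore proves $\neg H$. By Lemma~\ref{lem:H}, it is not a modal companion. Thus, the logics $\mathsf{L}_g$ are pairwise incompatible, and Lemma~\ref{lem:zorn} finishes the proof.
\end{proof}

\begin{remark}
Taking $\mathsf{L}=\qs$ and the two strings of length one, we obtain two incompatible modal companions of $\iqc$, each given by a single axiom over $\qs$.
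\end{remark}

\section{Conclusions}

Both $\mipc$ and $\iqc$ have as many maximal modal companions as there are logics, so Esakia's theorem fails for them as badly as possible. The role of the Grzegorczyk axiom is quite different in the three settings. In the propositional case it axiomatizes the greatest modal companion. In the monadic case it is compatible with continuum many maximal ones. In the predicate case it is contained in none, and neither is any other propositional formula outside $\sfour$.

Our proofs obtain maximal companions from Zorn's lemma and do not describe any of them. For $\iqc$, some are necessarily complicated. If a modal companion $\M$ contains $\QLim$, then Proposition~\ref{prop:true} and Lemma~\ref{lem:H} show that $\N\vDash\delta$ iff $\M\vdash\chi_\delta$, so $\M$ is not arithmetical. We do not know whether $\mipc$ or $\iqc$ has a recursively enumerable maximal modal companion. We also do not know whether the positive result of \cite{BC25} for the Casari axiom has a predicate counterpart. Finally, our results do not address whether every extension of $\mipc$ has a modal companion (see \cite[Rem.~3.10]{BC24b}).

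\end{document}
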